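\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Simultaneous Occurrence of Patterns in Brownian Traces}
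\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kosenko, Medina and Yavicoli gave a rank criterion deciding whether the
Brownian trace in $\R^d$, $d\ge3$, contains a member of a fixed regular
scale-invariant family of configurations. We prove that the occurrence half
of this criterion holds for all $C^1$ families at once, outside a single null
set, and that the rank inequalities are needed at only one point. On the same
event we compute the dimension of the set of configurations that occur, and
give a sharp upper bound when the inequalities fail. For example, the trace
in $\R^3$ contains a similar copy of every five-point set and of every
noncollinear six-point set. In the plane, almost surely every countable
intersection of preimages of the trace under $C^1$ maps with nonvanishing
differential has full dimension. Thus the planar trace contains a translate
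of every countable set, and its infinite arithmetic progressions form a set
of dimension four.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the density theorem, a single set of positive Lebesgue measure contains
homothetic copies of all finite sets. Full Hausdorff dimension is no
substitute for positive measure, as Keleti's pattern-avoiding sets show
\cite{Keleti}, and existence theorems for null sets rest on further
information, such as the Fourier decay used by {\L}aba and Pramanik \cite{LP}.

For a random set there are two questions. One may fix a pattern and ask
whether it almost surely occurs, or one may sample the set first and ask
whether it contains every pattern of a given kind. Shmerkin and Suomala
answered the second question for many classes of patterns in fractal
percolation, and computed the dimension of the set of copies
\cite[Thms.~1.1--1.2]{SSpatterns}. Their method, developed in \cite{SSmart},
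treats families indexed by a parameter space of controlled metric entropy,
such as affine planes or algebraic varieties of bounded degree.

Let $B=W([0,\infty))$ be the trace of a Brownian motion $W$ in $\R^d$,
$d\ge2$, with $W(0)=0$. Benjamini and Kozma showed that the longest arithmetic
progression in $B$ has five terms when $d=3$ \cite{BK}. Kosenko, Medina and
Yavicoli \cite{KMY} answered the first question for general regular families,
using second moments for occurrence and the capacity theory of Fitzsimmons
and Salisbury \cite{FS} for absence. Their null sets depend on the family,
and they point out that their results do not give uncountably many shapes
simultaneously \cite[Rem.~4.8]{KMY}. Here we answer the second question for
the whole class of $C^1$ families, with no entropy bound and no prescribed
modulus of continuity. The family may be chosen after the path is known.

\medskip\noindent\emph{The plane.}\
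For $d=2$ we prove that, almost surely,
\begin{equation}\label{eq:planar}
 \dim_H\bigcap_{j\ge1}f_j^{-1}(B)=D
\end{equation}
for every nonempty open $U\subseteq\R^D$ and every sequence of $C^1$ maps
$f_j:U\to\R^2$ whose differentials vanish nowhere (Theorem~\ref{thm:plane}).
This is the kind of property known as strong $C^1$ incompressibility in the
theory of badly approximable vectors \cite{BFKRW}. It was shown in
\cite[Thms.~2.10 and 2.12]{KMY} that the translations carrying a fixed
countable set into $B$ are almost surely dense, and that the infinite
progressions in $B$ form a set of dimension between two and four. By
\eqref{eq:planar}, the translations have dimension two for all countable sets
at once, and the infinite progressions have dimension four
(Corollary~\ref{cor:plane}).

\medskip\noindent\emph{Dimensions $d\ge3$.}\
Write $[k]=\{1,\dots,k\}$, and let $\Conf_k(\R^d)\subseteq(\R^d)^k$ consist of
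the $k$-tuples of distinct points. A \emph{$C^1$ family} is an embedded $C^1$
submanifold $M\subseteq\Conf_k(\R^d)$, of dimension $D$, say. Its members that
occur on the trace form the set $M\cap B^k$. For $I\subseteq[k]$ let $\pi_I$
be the projection to the labels in $I$. Following \cite{KMY}, define the
ranks and excesses at $x\in M$ by
\[
 r_I(x):=\dim\pi_I(T_xM),\qquad \Delta_I(x):=r_I(x)-(d-2)\,\#I .
\]
Thus $\Delta_\varnothing=0$, and $\Delta:=\Delta_{[k]}=D-(d-2)k$ does not
depend on $x$. The points of positive excess form the relatively open set
\[
 M^+:=\{x\in M:\Delta_I(x)>0\text{ for every nonempty }I\}.
\]
We call $M$ \emph{scale invariant} if $\lambda M=M$ for all $\lambda>0$.

The main theorem of \cite{KMY} concerns one fixed scale-invariant family,
covered by countably many charts on which the ranks $r_I$ take the same
constant values and $r_{\{i\}}=d$ for every $i$. It states that a member
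almost surely occurs if all nonempty $I$ have positive excess, and that
otherwise almost surely none does. Our main result strengthens the first
assertion as follows; $\dim_P$ denotes packing dimension.

\begin{theoremA}[uniform rank criterion; Theorems~\ref{thm:lower} and
\ref{thm:upper}]
Let $d\ge2$. There is one event of probability one on which, for every $k$ and
every $C^1$ family $M\subseteq\Conf_k(\R^d)$ with $M^+\ne\varnothing$,
\[
 \dim_H(2^sM^+\cap B^k)=\dim_P(2^sM^+\cap B^k)=\Delta
\]
for a set of integers $s$ of positive lower density both as $s\to+\infty$ and
as $s\to-\infty$. In particular, on this event the trace contains a member of
every scale-invariant $C^1$ family with $M^+\ne\varnothing$, and
$M^+\cap B^k$ has dimension exactly $\Delta$.
\end{theoremA}

Applied to a single chart, Theorem~A contains the occurrence half of
\cite[Thm.~A]{KMY}, and it shows that the upper bound $\Delta$ of
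\cite[Prop.~3.11]{KMY} is the true dimension for the family. It needs neither
constant ranks nor the condition $r_{\{i\}}=d$. Some freedom to dilate is
necessary for $d\ge3$, since $B$ is then closed and nowhere dense.

The absence half cannot hold for all families at once, because any $k$ points
of $B$ are a similar copy of themselves. What does hold uniformly is a bound
on how often an exceptional family can occur. Put
\[
 \beta(x):=\max_{I\subseteq[k]}\bigl(-\Delta_I(x)\bigr)\ge0 .
\]

\begin{theoremB}[uniform upper bound; Theorem~\ref{thm:upper}]
Let $d\ge2$. Almost surely, for every $k$ and every $C^1$ family
$M\subseteq\Conf_k(\R^d)$,
\[
 \dim_P(M\cap B^k)\le\Delta+\max_{x\in M}\beta(x).
\]
\end{theoremB}

For every family with constant ranks, this bound is attained by a translate of
a dilate (Proposition~\ref{prop:sharp}), and it is false for Lipschitz
submanifolds (Remark~\ref{rem:lipschitz}). For a fixed real-analytic family
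avoiding the origin, the condition $M^+\ne\varnothing$ is also necessary for
occurrence; for a fixed $C^1$ family of varying rank it is not
(Section~\ref{subsec:sharp}). We do not know whether the occurrence statements
extend from $C^1$ to bilipschitz maps.

Together, the two theorems give a formula with no exceptional shapes. The
similar copies of a finite set of affine dimension $e\ge1$ depend on
$D_e:=d+1+\frac12e(2d-e-1)$ parameters.

\begin{theoremC}[all similar copies; Theorem~\ref{thm:similar}]
Let $d\ge2$. Almost surely, for every set $F\subset\R^d$ of $k\ge2$ points, of
affine dimension $e$, the similar copies of $F$ in $B$ form a set of Hausdorff
and packing dimension $\max\{0,D_e-(d-2)k\}$.
\end{theoremC}

\medskip\noindent\emph{Method and organisation.}\
At small scales a $C^1$ family is close to an affine plane, although the plane
changes from scale to scale. We construct an event $G$ for $k$-tuples of paths
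with the following property: near every plane in a fixed compact collection, a
tuple in $G$ has many tuples of subpaths that, after rescaling, again lie in
$G$. One can then follow any $C^1$ family through all scales
deterministically. This strategy is modelled on the recurrent compact sets of
Moreira and Yoccoz \cite{MY}. We obtain $G$ as a fixed point, in the way that
regular subtrees are found in fractal percolation \cite{CCD,Dayan}. The main
estimate is a bound on counts of approximate patterns weighted by an
\emph{arbitrary} function of the subpaths. It builds on the Fourier approach
to intersection local times of Geman, Horowitz and Rosen \cite{GHR}, and the
ranks enter through Edmonds' greedy algorithm \cite{Edmonds}. Iterating the
same estimate gives the upper bound.

Section~\ref{sec:linear} proves the estimate and constructs the recurrent
events. Sections~\ref{sec:plane} and \ref{sec:space} prove
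\eqref{eq:planar} and Theorems~A and~B, and Section~\ref{sec:examples} gives
applications.

\section{Linear patterns in independent Brownian paths}\label{sec:linear}

\subsection{Preliminaries}

We use the countable stability of $\dim_H$ and $\dim_P$, the fact that
$\dim_H\le\dim_P\le\overline{\dim}_M$, where $\overline{\dim}_M$ is upper
Minkowski dimension, and the mass distribution principle \cite{Falconer}. The
empty set has dimension zero. We write $\br z:=1+|z|$.

Fix $k\ge1$ and $0\le D\le dk$, and put $X:=(\R^d)^k$ and $n:=dk-D$, so that
$\Delta=2k-n$. When $n=0$, integration over $\R^n$ means evaluation at $0$.
Let $\mathcal A$ be the compact set of linear maps $A:X\to\R^n$ with
$AA^*=\mathrm{Id}$. Every $D$-dimensional subspace $V\subseteq X$ is the
kernel of some $A\in\mathcal A$, and then $|Ax|=\operatorname{dist}(x,V)$.
Define $r_I(A)$, $\Delta_I(A)$ and $\beta(A)$ as in the introduction, with $V$
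in place of $T_xM$. Call $A$ \emph{admissible} if $\Delta_I(A)>0$ for every
nonempty $I$. Ranks are lower semicontinuous, so the admissible maps form an
open subset of $\mathcal A$, as do the maps with $\beta\le b$. For each of
these open sets we fix an \emph{exhaustion}, that is, an increasing sequence
of compact subsets whose interiors cover it.

Write $A^*u=(A_1^*u,\dots,A_k^*u)$. The map $A^*$ is an isometry onto
$V^\perp$, and the vectors of $V^\perp$ supported on $I$ form the orthogonal
complement of $\pi_IV$ in $(\R^d)^I$. Hence
\begin{equation}\label{eq:dual}
 \dim\{u\in\R^n:A_i^*u=0\text{ for all }i\notin I\}=d\,\#I-r_I=2\,\#I-\Delta_I .
\end{equation}

Let $\Omega_k$ be the space of $k$-tuples $w=(w_1,\dots,w_k)$ of continuous
paths $[0,1]\to\R^d$ starting at $0$, with product Wiener measure $\PP$. For
$t\in[0,1]^k$ put
\[
 w(t):=(w_i(t_i))_{i\le k}\in X,\qquad \|w\|:=\max_t|w(t)|,\qquad
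 \rho(w):=1+\|w\|.
\]
Let $\Q_m$ be the set of $4^{mk}$ closed grid cubes of side $4^{-m}$ in
$[0,1]^k$. For $Q\in\Q_m$ with lower corner $t_Q$, the \emph{piece} of $w$ on
$Q$ is
\[
 w^Q(t):=2^m\bigl(w(t_Q+4^{-m}t)-w(t_Q)\bigr).
\]
Each piece has law $\PP$. Two pieces of the same size are independent if the
corners of their cubes differ in every coordinate.

\subsection{Ranks and frequencies}

A \emph{basis} for $A$ is a set $S$ of $n$ pairs $(i,h)\in[k]\times[d]$ for
which the functionals $u\mapsto(A_i^*u)_h$ are linearly independent. Let $S_i$
be the set of its pairs with label $i$.

\begin{lemma}[averaging over bases]\label{lem:bases}
For $A\in\mathcal A$ and $\lambda\ge0$ there is a probability vector
$(\theta_S)$ on the bases such that the means $s_i:=\sum_S\theta_S\,\#S_i$
satisfy
\[
 \sum_{i=1}^k(s_i-\lambda)_+\le
 \max_{I\subseteq[k]}\bigl((2-\lambda)\,\#I-\Delta_I(A)\bigr).
\]
\end{lemma}

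\begin{proof}
The left side is $\max_{c\in[0,1]^k}\sum_ic_i(s_i-\lambda)$. By the minimax
theorem, it suffices to find for each $c$ one basis $S$ for which
$\sum_ic_i(\#S_i-\lambda)$ is at most the right side. Run through the labels
in nondecreasing order of $c_i$, keeping each functional that is independent
of those already kept. Let $I_t:=\{i:c_i>t\}$. The kept functionals with labels
outside $I_t$ span all the functionals with those labels, so \eqref{eq:dual}
gives $\sum_{i\in I_t}\#S_i=2\,\#I_t-\Delta_{I_t}$. Therefore
\[
 \sum_ic_i(\#S_i-\lambda)=\int_0^1\bigl((2-\lambda)\,\#I_t-\Delta_{I_t}\bigr)\,dt .
 \qedhere
\]
\end{proof}

For a real Borel function $f$ on $\Omega_k$ and $m\ge1$, put
\[
 \widehat\nu(\xi):=4^{-mk}\sum_{Q\in\Q_m}f(w^Q)\,e^{\mathrm i\xi\cdot w(t_Q)},
 \qquad\xi\in X.
\]
The letter $R$ ranges over $1,2,4,\dots$. Let
$\mathcal R_1:=\{u\in\R^n:|u|\le1\}$, and let
$\mathcal R_R:=\{u\in\R^n:R/2<|u|\le R\}$ for $R\ge2$.

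\begin{lemma}[one frequency shell]\label{lem:shell}
Let $\K\subseteq\mathcal A$ be compact, and suppose that either
\begin{enumerate}[label=\normalfont(\alph*)]
\item every member of $\K$ is admissible and $\tau=-1/(8k)$, or
\item $\tau>\max_\K\beta$.
\end{enumerate}
For every sufficiently large even integer $p$ there is $C$ with the following
property. For all $m$, $R$, $f\in L^p(\PP)$, $y_0\in\R^n$ and deterministic
Borel $g$ with $|g|\le1$, the function
\[
 Y(A,y):=\int_{\mathcal R_R}g(u)\,e^{-\mathrm iu\cdot y}\,\widehat\nu(A^*u)\,du
\]
satisfies
\[
 \Bigl\|\rho^{-1}\sup_{A\in\K,\ |y-y_0|\le1}|Y(A,y)|\Bigr\|_p
 \le CR^\tau(1+2^{-m}R)^{2k}\|f\|_p .
\]
\end{lemma}

\begin{proof}
Constants in this proof may depend on $p$.

\emph{Expanding the moment.}
Fix $(A,y)$. Since $f$ is real and $\mathcal R_R$ is symmetric,
\[
 \E|Y(A,y)|^p\le\int_{\mathcal R_R^p}
 \Bigl|\E\prod_{a=1}^p\widehat\nu(\xi^a)\Bigr|\,du^1\cdots du^p,
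 \qquad\xi^a:=A^*u^a.
\]
Expand the product over cubes $Q^1,\dots,Q^p$ with corners $t^1,\dots,t^p$.
For each label $i$ choose a permutation $\sigma_i$ of $[p]$ that puts the times
$t_i^a$ in nondecreasing order. Write the successive gaps, starting from time
$0$, as $4^{-m}j_i^1,\dots,4^{-m}j_i^p$, and put
\[
 \zeta_i^b:=\sum_{c\ge b}\xi_i^{\sigma_i(c)}\in\R^d,\qquad1\le b\le p.
\]
In the phase $\sum_a\xi^a\cdot w(t^a)$, the increment of $w_i$ over the $b$-th
gap is paired with $\zeta_i^b$. Of the $j_i^b$ grid intervals in this gap, only
the first can be the $i$-th side of a cube $Q^a$. The increments over the
others are independent of the pieces $w^{Q^a}$ and of the rest of the phase.
Integrate them out, and use H\"older's inequality in the form
$\E\prod_a|f(w^{Q^a})|\le\|f\|_p^p$. The expectation of the term indexed by
$Q^1,\dots,Q^p$ is then at most
\[
 4^{-mkp}\|f\|_p^p\prod_{i,b}
 \exp\bigl(-\tfrac12\,4^{-m}(j_i^b-1)_+|\zeta_i^b|^2\bigr)
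\]
in modulus. For $|\zeta|\le pR$,
\[
 4^{-m}\sum_{0\le j<4^m}e^{-\frac124^{-m}(j-1)_+|\zeta|^2}
 \le\min\{1,\,2\cdot4^{-m}+2|\zeta|^{-2}\}
 \le C(1+2^{-m}R)^2\br\zeta^{-2}.
\]
Summing over gaps and permutations gives
\begin{equation}\label{eq:moment}
 \E|Y(A,y)|^p\le C\|f\|_p^p(1+2^{-m}R)^{2kp}
 \max_{\sigma_1,\dots,\sigma_k}\int_{\mathcal R_R^p}
 \prod_{i,b}\br{\zeta_i^b}^{-2}\,du .
\end{equation}

\emph{Power counting.}
Let $(\theta_S)$ be a probability vector on the bases for $A_0\in\K$, with
means $s_i$, and let $\kappa_i>s_i$. We claim that
\begin{equation}\label{eq:power}
 \int_{(\R^n)^p}\prod_{i,b}\br{\zeta_i^b}^{-\kappa_i}\,du\le C
\end{equation}
uniformly for $A$ near $A_0$. Choose $\gamma>1$ with $\gamma s_i\le\kappa_i$
for all $i$. The integrand is at most
\[
 \prod_S\Bigl(\prod_{b=1}^p\prod_{(i,h)\in S}
 \br{(\zeta_i^b)_h}^{-\gamma}\Bigr)^{\theta_S}.
\]
For fixed $S$, the $np$ numbers $(\zeta_i^b)_h$ are linear coordinates on
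$(\R^n)^p$. The Jacobian is, up to sign, the $p$-th power of the minor of
$A^*$ selected by $S$, because passing to partial sums is unimodular. This
minor is bounded away from zero near $A_0$. H\"older's inequality and
$\int_\R\br t^{-\gamma}dt<\infty$ give \eqref{eq:power}.

In case (a), the excesses of nonempty sets are integers at least $1$.
Lemma~\ref{lem:bases} with $\lambda=2-1/k$ therefore gives $s_i\le2-1/k$, and
we take $\kappa_i=2-1/(2k)$. Let $R\ge2$. For each $a$ some label $i$ has
$|\xi_i^a|\ge R/(2\sqrt k)$. With $\zeta_i^{p+1}:=0$, the vector $\xi_i^a$ is a
difference $\zeta_i^b-\zeta_i^{b+1}$, so one of these two has length at least
$R/(4\sqrt k)$. Each $\zeta_i^b$ arises in this way from at most two values of
$a$. Thus at least $p/2$ of the vectors $\zeta_i^b$ are this long, and
$\prod_{i,b}\br{\zeta_i^b}^{-1/(2k)}\le CR^{-p/(4k)}$. The last bound is
trivial for $R=1$. By \eqref{eq:power}, the integral in \eqref{eq:moment} is
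at most $CR^{p\tau_0}$ with $\tau_0=-1/(4k)$.

In case (b), use Lemma~\ref{lem:bases} with $\lambda=2$ and take
$\kappa_i=\max\{s_i,2\}+\eps$. Then $\sum_i(\kappa_i-2)\le\beta(A_0)+k\eps$.
Since $\br\zeta^{-2}\le(1+pR)^{\kappa_i-2}\br\zeta^{-\kappa_i}$, the integral is
at most $CR^{p\tau_0}$ with $\tau_0=\max_\K\beta+k\eps$. We choose $\eps$ so
that $\tau_0<\tau$.

By compactness, in both cases there is $\tau_0<\tau$, independent of $p$, with
\[
 \|Y(A,y)\|_p\le CR^{\tau_0}(1+2^{-m}R)^{2k}\|f\|_p
 \qquad(A\in\K,\ y\in\R^n).
\]

\emph{The supremum.}
Let $F:=4^{-mk}\sum_Q|f(w^Q)|$, so that $\|F\|_p\le\|f\|_p$. The function $Y$
is Lipschitz in $(A,y)$ with constant $CR^{n+1}\rho F$. Take an
$R^{-n-2}$-net of $\K\times\{|y-y_0|\le1\}$ with at most $CR^{C_0}$ points,
where $C_0$ depends only on $d$ and $k$. Then
\[
 \rho^{-1}\sup|Y|\le\max_{\text{net}}|Y|+CR^{-1}F.
\]
The maximum costs a factor $CR^{C_0/p}$ in $L^p$. Since $\tau>-1$, any even
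$p\ge C_0/(\tau-\tau_0)$ will do.
\end{proof}

\subsection{Counting approximate patterns}

Let $\psi$ be a smooth probability density supported in the unit ball of
$\R^n$, with $\widehat\psi(u)=\int\psi(z)e^{-\mathrm iu\cdot z}dz$. Put
\[
 \mathcal N_mf(A,y):=2^{-m\Delta}\sum_{Q\in\Q_m}
 f(w^Q)\,\psi\bigl(2^m(Aw(t_Q)-y)\bigr).
\]
This is a weighted and normalised count of the cubes whose base point $w(t_Q)$
is near the plane $\{x:Ax=y\}$. As $2^{-m\Delta}=4^{-mk}2^{mn}$, Fourier
inversion gives
\begin{equation}\label{eq:shells}
 \mathcal N_mf=\sum_RY_R,\qquad
 Y_R(A,y):=(2\pi)^{-n}\int_{\mathcal R_R}
 \widehat\psi(2^{-m}u)\,e^{-\mathrm iu\cdot y}\,\widehat\nu(A^*u)\,du.
\end{equation}
The function $\widehat\psi$ decays faster than any power. Under either
hypothesis of Lemma~\ref{lem:shell} we therefore have, for every $N$,
\begin{equation}\label{eq:YR}
 \Bigl\|\rho^{-1}\sup_{A\in\K,\ |y-y_0|\le1}|Y_R(A,y)|\Bigr\|_p
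 \le C_NR^\tau(1+2^{-m}R)^{-N}\|f\|_p .
\end{equation}

\begin{proposition}[maximal inequality]\label{prop:max}
Let $\K\subseteq\mathcal A$ be compact and $\tau>\max_\K\beta$. For $f\ge0$ put
\[
 \mathcal M_mf(w):=\rho(w)^{-n-2}\sup_{A\in\K,\ y\in\R^n}
 \sum_{Q\in\Q_m}f(w^Q)\br{2^m(Aw(t_Q)-y)}^{-n-1}.
\]
There are $p\ge2$ and $C$, independent of $m$ and $f$, such that
$\|\mathcal M_mf\|_p\le C2^{m(\Delta+\tau)}\|f\|_p$.
\end{proposition}

\begin{proof}
Since $\br z^{-n-1}\le C\int\br{z'}^{-n-1}\psi(z-z')\,dz'$, we have
\[
 \mathcal M_mf\le C2^{m\Delta}\rho^{-n-2}\sup_{A\in\K,\,y\in\R^n}\mathcal N_mf(A,y).
\]
Moreover $\mathcal N_mf(A,y)=0$ for $|y|>\rho$. Cover $\R^n$ by unit balls
centred at the points $y_0$ of a lattice. Only those with $\br{y_0}\le3\rho$
matter, so
\[
 \mathcal M_mf\le C2^{m\Delta}\sum_{y_0}\br{y_0}^{-n-1}
 \rho^{-1}\sup_{A\in\K,\ |y-y_0|\le1}\mathcal N_mf(A,y).
\]
Apply \eqref{eq:YR} with $N>\tau$. Since $\tau>0$, the sum over $R$ is at most
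$C2^{m\tau}\|f\|_p$.
\end{proof}

One special case is a form of Kaufman's multiplicity bound \cite{Kaufman}. Let
\[
 \mult_m(w):=\sup_{z\in X}\#\{Q\in\Q_m:|w(t_Q)-z|\le2^{-m}\}.
\]
Take $n=dk$, $\K=\{\mathrm{Id}\}$ and $f=1$, for which $\Delta+\beta=0$.
Proposition~\ref{prop:max} and the Borel--Cantelli lemma give
\begin{equation}\label{eq:mult}
 m^{-1}\log\mult_m(w)\longrightarrow0\qquad\text{almost surely}.
\end{equation}

\begin{proposition}[uniform law of large numbers]\label{prop:lln}
There is a random function $\alpha(A,y)$ of admissible $A$ and $y\in\R^n$,
independent of the choice of $\psi$, with the following properties.
\begin{enumerate}[label=\normalfont(\roman*)]
\item Almost surely $\alpha$ is continuous and $\alpha(A,0)>0$ for every
admissible $A$.
\item For every compact set $\K$ of admissible maps and every $\psi$, there
are $C,\delta>0$ such that, for all $m$ and all Borel $f$ with $|f|\le1$,
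\[
 \E\sup_{A\in\K,\ |y|\le1}
 \bigl|\mathcal N_mf(A,y)-(\E f)\,\alpha(A,y)\bigr|\le C2^{-\delta m}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Convergence.}
Put $\widehat\mu(\xi):=\int_{[0,1]^k}e^{\mathrm i\xi\cdot w(t)}dt$ and
\[
 \alpha_R(A,y):=(2\pi)^{-n}\int_{\mathcal R_R}
 e^{-\mathrm iu\cdot y}\,\widehat\mu(A^*u)\,du.
\]
Divide $[0,1]^k$ into blocks of side $2^{-m}$. The oscillation of $w$ on a
block has mean at most $C2^{-m/2}$. Among the pairs of cubes of $\Q_m$ in one
block, a proportion at most $k2^{-m}$ have corners agreeing in some
coordinate. Hence the average of $f(w^Q)$ over the block has variance at most
$k2^{-m}$. Replacing the phase on each block by its value at the corner, we get
\[
 \E\sup_{|\xi|\le R}|\widehat\nu(\xi)-(\E f)\,\widehat\mu(\xi)|\le CR2^{-m/2}.
\]
Since $|\widehat\psi(2^{-m}u)-1|\le2^{-m}|u|$, it follows that
\begin{equation}\label{eq:low}
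 \E\sup_{A,y}|Y_R-(\E f)\,\alpha_R|\le CR^{n+1}2^{-m/2}.
\end{equation}
On the other hand, \eqref{eq:YR} and $\rho\in L^2$ give
\begin{equation}\label{eq:high}
 \E\sup_{A\in\K,\ |y-y_0|\le1}|Y_R|\le CR^{-1/(8k)}.
\end{equation}
Taking $f=1$ and letting $m\to\infty$ in \eqref{eq:low}, we see that $\alpha_R$
also satisfies \eqref{eq:high}. So almost surely $\alpha:=\sum_R\alpha_R$
converges locally uniformly, and is continuous. To obtain (ii), use
\eqref{eq:low} for $R\le2^{m/(4n+4)}$ and \eqref{eq:high} for larger $R$.

\emph{Positivity.}
The series for $\alpha(A,\cdot)$ converges in the sense of distributions to
the image of Lebesgue measure on $[0,1]^k$ under $t\mapsto Aw(t)$. Thus
$\alpha(A,\cdot)$ is the continuous density of this measure. Write $\alpha_w$
to show the dependence on $w$. Restricting $t$ to $Q_m:=[0,4^{-m}]^k$ shows
that, almost surely,
\begin{equation}\label{eq:scaling}
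 \alpha_w(A,0)\ge2^{-m\Delta}\alpha_{w^{Q_m}}(A,0)
 \qquad\text{for all $m$ and all admissible $A$}.
\end{equation}
For admissible $A_0$ the series also converges in $L^1$, so
\[
 \E\,\alpha(A_0,0)=(2\pi)^{-n}\int_{\R^n}\int_{[0,1]^k}
 \exp\Bigl(-\tfrac12\sum_it_i|(A_0)_i^*u|^2\Bigr)dt\,du>0.
\]
By continuity, $A_0$ has a compact neighbourhood $\mathcal U$ such that
$H:=\{w:\min_{A\in\mathcal U}\alpha_w(A,0)>0\}$ has positive probability. The
event that $w^{Q_m}\in H$ for infinitely many $m$ has probability at least
$\PP(H)$, and belongs to the germ $\sigma$-field of $w$ at time $0$. By
Blumenthal's law it has probability one, and \eqref{eq:scaling} then gives
$\PP(H)=1$. Countably many such neighbourhoods cover the admissible maps.
\end{proof}

\subsection{Recurrent events}

The bound in Proposition~\ref{prop:lln}(ii) does not depend on $f$. This
allows the weight to be the indicator of the very event that we are
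constructing.

\begin{proposition}[recurrence]\label{prop:rec}
Let $\K$ be a compact set of admissible maps and let $0<\eps\le\frac12$. There
are $\eta\in(0,1)$ and $L\ge1$ such that, for every $\eta'\in(0,1)$, there are
an integer $m_0$, a sequence $\eps_m\to0$ and a map $T$ on the Borel subsets of
$\Omega_k$ with the following properties.
\begin{enumerate}[label=\normalfont(\roman*)]
\item $T$ is monotone, and $E_l\downarrow E$ implies $T(E_l)\downarrow T(E)$.
\item If $\PP(E)\ge\frac12$, then $\PP(T(E))\ge1-\eps$.
\item If $w\in T(E)$, then $\|w\|\le L$. Moreover, for all $m\ge m_0$,
$A\in\K$ and $|y|\le\eta$, there are at least $2^{m(\Delta-\eps_m)}$ cubes
$Q\in\Q_m$ with
\[
 w^Q\in E,\qquad|Aw(t_Q)-y|\le\eta'2^{-m},
\]
whose base points $w(t_Q)$ are more than $3L2^{-m}$ apart.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:lln}(i), we can choose $\eta$ and $L$ so that, with
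probability at least $1-\eps/3$, both $\|w\|\le L$ and $\alpha\ge4\eta$ on
$\K\times\{|y|\le\eta\}$. By \eqref{eq:mult} and Egorov's theorem there is a
sequence $\eps_m'\to0$ such that, with probability at least $1-\eps/3$,
$\mult_m(w)\le2^{m\eps_m'}$ for all $m$. Given $\eta'$, take $\psi$ supported
in $\{|z|\le\eta'\}$. Choose $m_0$ with
$\sum_{m\ge m_0}C2^{-\delta m}\le\eta\eps/3$, where $C$ and $\delta$ come from
Proposition~\ref{prop:lln}(ii).

Let $T(E)$ be the set of $w$ such that $\|w\|\le L$,
$\mult_m(w)\le2^{m\eps_m'}$ for all $m$, and
\[
 \mathcal N_m\mathbf1_E(A,y)\ge\eta
 \qquad\text{for all }m\ge m_0,\ A\in\K,\ |y|\le\eta .
\]
This set is Borel, since $\mathcal N_m\mathbf1_E$ is continuous in $(A,y)$.
Property (i) holds because each $\mathcal N_m\mathbf1_E$ is a finite sum with
nonnegative coefficients. If $\PP(E)\ge\frac12$, Markov's inequality shows
that $|\mathcal N_m\mathbf1_E-\PP(E)\alpha|\le\eta$ for all the above $m,A,y$,
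except with probability $\eps/3$. This gives (ii).

For (iii), at least $\eta2^{m\Delta}/\max\psi$ cubes satisfy the two displayed
conditions. A ball of radius $3L2^{-m}$ contains the base points of at most
$C2^{m\eps_m'}$ cubes. Select separated base points greedily, and absorb the
constants into $\eps_m$.
\end{proof}

Call a Borel set $G$ \emph{recurrent} if $G\subseteq T(G)$. The sets
$T^l(\Omega_k)$ decrease, and by (i) and (ii) their intersection satisfies
\begin{equation}\label{eq:fixed}
 G=T(G),\qquad\PP(G)\ge1-\eps .
\end{equation}

\subsection{From planes to \texorpdfstring{$C^1$}{C1} families}

We return to a single path $W$. A \emph{cell of level $\ell$} is a product $Q$
of $k$ distinct intervals of the form $[a4^{-\ell},(a+1)4^{-\ell}]$, with
integers $a\ge0$. Put $W(t):=(W(t_i))_{i\le k}$ for $t\in Q$, and define $t_Q$
and the piece $W^Q\in\Omega_k$ as before. For Brownian $W$, this piece has law
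$\PP$. The image $W(Q)$ is a compact subset of $B^k$. The subcells of $Q$ of
level $\ell+m$ correspond to the cubes of $\Q_m$, and their pieces are the
corresponding pieces of $W^Q$.

Fix the data of Proposition~\ref{prop:rec} and a recurrent event $G$. Let
$\Gamma\subset\R^D$ be a closed ball and $\frac12\Gamma$ the concentric ball
of half the radius. Let $\Phi$ be a $C^1$ map from a neighbourhood of $\Gamma$
to $X$. Assume that, for every $\omega\in\Gamma$, the image of $\Phi'(\omega)$
is the kernel of a member of $\K$, and that $|\Phi'(\omega)v|\ge c|v|$ with
$c>0$. For a cell $Q$ of level $\ell$, say that $(Q,\omega)$ is
\emph{$\delta$-good} if
\[
 W^Q\in G\qquad\text{and}\qquad|W(t_Q)-\Phi(\omega)|\le\delta2^{-\ell}.
\]
The next lemma holds for every continuous path $W$.

\begin{lemma}[descent]\label{lem:descent}
For each $m\ge m_0$ there is $\ell(m)$, depending on $\Phi$ but not on $W$,
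with the following property. If $(Q,\omega)$ is $\eta$-good of level
$\ell\ge\ell(m)$ and $\omega\in\frac12\Gamma$, then there are at least
$2^{m(\Delta-\eps_m)}$ pairs $(Q',\omega')$ of level $\ell+m$ that are
$2\eta'$-good and satisfy
\[
 Q'\subset Q,\qquad|\omega'-\omega|\le2c^{-1}L2^{-\ell}.
\]
Their images $W(Q')$ are at mutual distance at least $2^{-\ell-m}$.
\end{lemma}

\begin{proof}
Let $A\in\K$ have kernel $V=\operatorname{im}\Phi'(\omega)$, and put
$y:=2^\ell A(\Phi(\omega)-W(t_Q))$, so that $|y|\le\eta$. Apply
Proposition~\ref{prop:rec}(iii) to $W^Q\in T(G)$. It gives the required number
of subcells $Q'$ with $W^{Q'}\in G$ and
\[
 \operatorname{dist}\bigl(W(t_{Q'})-\Phi(\omega),V\bigr)\le\eta'2^{-\ell-m}.
\]
Their base points are more than $3L2^{-\ell-m}$ apart, and each $W(Q')$ lies
within $L2^{-\ell-m}$ of its base point. This proves the separation.

Let $\Phi'(\omega)v$ be the orthogonal projection of $W(t_{Q'})-\Phi(\omega)$
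to $V$, and put $\omega':=\omega+v$. Then
$|v|\le c^{-1}(L+\eta)2^{-\ell}\le2c^{-1}L2^{-\ell}$. Since $\Phi'$ is
uniformly continuous on $\Gamma$, for all large $\ell$ we have
$\omega'\in\Gamma$ and
$|\Phi(\omega')-\Phi(\omega)-\Phi'(\omega)v|\le\eta'2^{-\ell-m}$.
\end{proof}

Iterating the lemma produces a tree. Its dimension is estimated by the usual
mass distribution argument.

\begin{lemma}[trees]\label{lem:tree}
Let $s>0$, and let $\ell_0<\ell_1<\cdots$ be integers with
$\ell_l/\ell_{l-1}\to1$. Consider a rooted tree in which each vertex of
generation $l-1$ has $N_l\ge2^{(\ell_l-\ell_{l-1})(s-o(1))}$ children. Suppose
that a Borel map from its infinite branches to a Euclidean space sends
branches that first differ in generation $l$ to points at distance at least
$2^{-\ell_l(1+o(1))}$. Then its image has Hausdorff dimension at least $s$.
\end{lemma}

\begin{proof}
Give the branches the uniform measure, and fix $0<s'<s$. Suppose that at least
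two branches are sent into a Borel set $E$, and let $l$ be the first
generation in which such branches differ. Their total mass is at most
\[
 (N_1\cdots N_{l-1})^{-1}\le2^{-\ell_l(s-o(1))}\le C(\operatorname{diam}E)^{s'}.
\]
A single branch has mass zero. The mass distribution principle applies.
\end{proof}

\section{Countable patterns in the planar trace}\label{sec:plane}

In this section $d=2$, so that $\Delta_I=r_I$ and $\Delta=D$.

\begin{theorem}[countably many constraints]\label{thm:plane}
Almost surely, for every $D\ge1$, every nonempty open $U\subseteq\R^D$ and
every sequence of $C^1$ maps $f_j:U\to\R^2$ whose differentials vanish nowhere,
\[
 \dim_H\{\omega\in U:f_j(\omega)\in B\text{ for every }j\}=D.
\]
\end{theorem}

We impose the constraints one at a time, each on a new portion of the path, as
in \cite[Thm.~2.10]{KMY}. To do this for all sequences at once, we need
recurrent events that are compatible with the addition of a label.

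\subsection{Adding a label}

Fix $D$ and put $k_0:=\lceil D/2\rceil$. Let
$\Lambda_1,\dots,\Lambda_{k_0}:\R^D\to\R^2$ list the coordinates two at a time,
with a final zero if $D$ is odd. For $k\ge k_0$, let $\K_k$ consist of the maps
$A$ whose kernel is the image of $(\Lambda_1,\dots,\Lambda_k)$ for some linear
maps $\Lambda_i:\R^D\to\R^2$ with
\[
 1/i\le\|\Lambda_i\|\le i\qquad(k_0<i\le k).
\]
This set is compact. Its members are admissible, since each label has rank at
least one. Apply Proposition~\ref{prop:rec} to $\K_k$ with $\eps=4^{-k}/2$ to
get $\eta_k$ and $L_k$. Then put
$\eta_k':=\frac14\min\{\eta_k,\eta_{k+1}\}$, and obtain $m_0^{(k)}$,
$\eps_m^{(k)}$ and $T_k$. We regard $\Omega_0$ as a single point, the piece of
the empty cell, which has every level.

\begin{lemma}[compatible events]\label{lem:add}
There are Borel sets $G_k\subseteq\Omega_k$, $k\ge0$, with $G_0=\Omega_0$ and
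$G_k\subseteq T_k(G_k)$ for $k\ge k_0$, such that the following holds almost
surely. For every $k\ge0$, every cell $Q$ with $k$ sides and $W^Q\in G_k$, and
every open disc $O$, there is an interval $J$ such that $Q\times J$ is a cell
of the same level, $W^{Q\times J}\in G_{k+1}$ and $W(\min J)\in O$.
\end{lemma}

\begin{proof}
For Borel $E\subseteq\Omega_{k+1}=\Omega_k\times\Omega_1$ put
\[
 E^\flat:=\bigl\{w\in\Omega_k:\PP\{w':(w,w')\in E\}\ge\tfrac12\bigr\}.
\]
This operation is monotone and commutes with decreasing limits. By Markov's
inequality, $1-\PP(E^\flat)\le2(1-\PP(E))$. For $k\ge k_0$ define
\[
 G_k^0:=\Omega_k,\qquad G_k^{l+1}:=T_k(G_k^l)\cap(G_{k+1}^l)^\flat .
\]
These sets decrease in $l$. Since $4^{-k}/2+2\cdot4^{-k-1}=4^{-k}$, induction
on $l$ gives $\PP(G_k^l)\ge1-4^{-k}$ for all $k\ge k_0$. Their limits satisfy
$G_k=T_k(G_k)\cap G_{k+1}^\flat$. For $k<k_0$ put $G_k:=G_{k+1}^\flat$. Then
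$1-\PP(G_0)\le2^{-k_0}<1$, so $G_0=\Omega_0$.

Fix a level $\ell$, a cell $Q$ of that level and a rational disc $O$. The
planar Gaussian random walk $(W(a4^{-\ell}))_{a\ge0}$ visits $O$ infinitely
often, by the Chung--Fuchs theorem. Consider such a visit after all sides of
$Q$ have ended, and let $J$ be the grid interval that starts there. On the
event $\{W^Q\in G_k\}$, the conditional probability of
$W^{Q\times J}\in G_{k+1}$, given the path up to time $\min J$, is at least
$\frac12$. By L\'evy's conditional Borel--Cantelli lemma, almost surely some
visit succeeds. There are only countably many choices of $\ell$, $Q$ and $O$.
\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Fix a path for which Lemma~\ref{lem:add} holds for every $D$. Given $U$ and
$(f_j)$, choose a closed ball $\Gamma\subset U$ with centre $\omega_0$ and
radius $r$. On $\Gamma$, each $\|f_j'\|$ is bounded above and away from zero.
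Form a new sequence $(\phi_i)$ as follows. Begin with
$\Lambda_1,\dots,\Lambda_{k_0}$, place each $f_j$ at a sufficiently late
position, and fill the remaining positions with $\Lambda_1$. In this way we
arrange that $1/i\le\|\phi_i'\|\le i$ on $\Gamma$ for all $i$. It suffices to
treat the new sequence.

For $k\ge k_0$, the map $\Phi_k:=(\phi_1,\dots,\phi_k)$ is $k^2$-Lipschitz on
$\Gamma$. It satisfies the hypotheses of Lemma~\ref{lem:descent} with $\K_k$,
$G_k$ and $c=1$. Choose $m_k\ge\max\{k,m_0^{(k)}\}$ with
$\eps_{m_k}^{(k)}\le1/k$. Then choose levels $h_{k_0}<h_{k_0+1}<\cdots$ so that:
\begin{itemize}
\item $h_{k+1}-h_k$ is a multiple of $m_k$, and $h_k\ge km_k$;
\item $h_k$ is at least the threshold $\ell(m_k)$ of Lemma~\ref{lem:descent}
for $\Phi_k$;
\item $\sum_k4L_k2^{-h_k}\le r/2$.
\end{itemize}

Applying Lemma~\ref{lem:add} $k_0$ times gives a cell $Q$ of level $h_{k_0}$
such that $(Q,\omega_0)$ is $\eta_{k_0}$-good for $\Phi_{k_0}$. This is the
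root. In stage $k$, which runs from level $h_k$ to level $h_{k+1}$, apply
Lemma~\ref{lem:descent} repeatedly with step $m_k$. Each time keep
$\lceil2^{m_k(D-1/k)}\rceil$ children. The iteration can continue because
$2\eta_k'\le\eta_k$, and because the last condition above keeps every
parameter in $\frac12\Gamma$.

At the end of stage $k$, every pair $(Q,\omega)$ is $\frac12\eta_{k+1}$-good
for $\Phi_k$. Use Lemma~\ref{lem:add} to append an interval $J$ with
$W^{Q\times J}\in G_{k+1}$ and
\[
 |W(\min J)-\phi_{k+1}(\omega)|\le\tfrac12\eta_{k+1}2^{-h_{k+1}}.
\]
Then $(Q\times J,\omega)$ is $\eta_{k+1}$-good for $\Phi_{k+1}$, and stage
$k+1$ can begin.

Along each branch the parameters converge to some $\omega_\infty\in\Gamma$.
Let $Q$ be a cell of stage $k$ on this branch. The first $k$ components of all
later base points lie in the compact set $W(Q)$, and they converge to
$\Phi_k(\omega_\infty)$. Hence $\Phi_k(\omega_\infty)\in W(Q)\subseteq B^k$ for
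every $k$. Two branches that first differ at level $\ell$, during stage $k$,
have limits at distance at least $k^{-2}2^{-\ell}$. Here
$\ell\ge km_k\ge k^2$, so Lemma~\ref{lem:tree} applies with $s=D$.
\end{proof}

\begin{corollary}[translates and infinite progressions]\label{cor:plane}
Almost surely all of the following hold.
\begin{enumerate}[label=\normalfont(\alph*)]
\item For every countable $F\subset\R^2$, the set $\{a:a+F\subseteq B\}$ has
Hausdorff dimension two in every nonempty open subset of $\R^2$.
\item The set $\{(a,g):a+\Z g\subseteq B\}$ has Hausdorff dimension four in
every nonempty open subset of $\R^4$.
\item For every $x\in B$ and $\lambda>0$, the set of $\theta\in S^1$ with
$x+\Z\lambda\theta\subseteq B$ has Hausdorff dimension one.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:plane} to the maps $a\mapsto a+z$ for $z\in F$, to
$(a,g)\mapsto a+jg$ for $j\in\Z$, and to
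$t\mapsto x+j\lambda(\cos t,\sin t)$ for $j\in\Z\setminus\{0\}$.
\end{proof}

\section{A uniform rank criterion}\label{sec:space}

Let $d\ge2$ again. Theorem~A follows from Theorem~\ref{thm:lower} together with
Theorem~\ref{thm:upper} applied to $2^sM^+$, on which $\beta=0$.

\subsection{Positive excess: the lower bound}

For $s\in\Z$ let $W_s(t):=2^{-s}W(4^st)$, a Brownian motion with trace
$2^{-s}B$. The map $W\mapsto W_1$ is an invertible ergodic transformation of
Wiener space; see \cite[Lem.~3.12]{KMY} for a proof of this standard fact.

\begin{theorem}[simultaneous occurrence]\label{thm:lower}
Almost surely, for every $C^1$ family $M$ with $M^+\ne\varnothing$, the set of
$s\in\Z$ with $\dim_H(2^sM^+\cap B^k)\ge\Delta$ has positive lower density in
both directions.
\end{theorem}

\begin{proof}
\emph{The event.}
For every $k$, $D$ and $\K$ in the exhaustion of the admissible maps, apply
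Proposition~\ref{prop:rec} with $\eps=\frac12$ and $\eta'=\eta/2$. Let $G$ be
as in \eqref{eq:fixed}. For $\ell\ge1$ and rational $z\in X$, put
$Q:=\prod_{i=1}^k[i,i+4^{-\ell}]$ and
\[
 H(\K,\ell,z):=\{W:W^Q\in G,\ |W(t_Q)-z|\le\eta2^{-\ell-1}\}.
\]
The increments over $[0,1]$ and over the intervals $[i+4^{-\ell},i+1]$ are
independent of $W^Q$. Given $W^Q$, the vector $W(t_Q)$ therefore has a strictly
positive density, and $H(\K,\ell,z)$ has positive probability. By Birkhoff's
theorem, almost surely each of these countably many events contains $W_s$ for
a set of $s$ of positive density in both directions. Fix such a path.

\emph{Following a family.}
Parametrise a small part of $M^+$ by a $C^1$ embedding $\Phi$, defined near a
closed ball $\Gamma$ with centre $\omega_0$ and radius $r$. By compactness, the
hypotheses of Lemma~\ref{lem:descent} hold for some $c>0$ and some $\K$ in the
exhaustion. Choose $\ell_0\ge\max\{1,\ell(m_0)\}$ with
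$4c^{-1}L2^{-\ell_0}\le r/2$, and a rational $z$ with
$|z-\Phi(\omega_0)|\le\eta2^{-\ell_0-1}$.

Let $s$ satisfy $W_s\in H(\K,\ell_0,z)$. For the path $W_s$, the pair
$(Q,\omega_0)$ is $\eta$-good. Iterate Lemma~\ref{lem:descent}, using at level
$\ell_l$ the largest step $m$ with
\[
 m_0\le m\le\max\{m_0,\sqrt{\ell_l}\},\qquad\ell(m)\le\ell_l ,
\]
and putting $\ell_{l+1}:=\ell_l+m$. All parameters stay in $\frac12\Gamma$. The
steps tend to infinity, and $\ell_{l+1}/\ell_l\to1$. Along each branch the
parameters converge to some $\omega_\infty$, and $\Phi(\omega_\infty)$ lies in
the image under $W_s$ of every cell on the branch. In particular it lies in
$M^+\cap(2^{-s}B)^k$. Branches that first differ at level $\ell_l$ give points
at distance at least $2^{-\ell_l}$. By Lemma~\ref{lem:tree},
$\dim_H(M^+\cap(2^{-s}B)^k)\ge\Delta$. Now dilate by $2^s$.
\end{proof}

\subsection{Arbitrary excess: the upper bound}

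We shall iterate Proposition~\ref{prop:max}. Its weight $\rho^{-n-2}$ appears
once at each scale, so we first bound the product of these weights. For
$Q\in\Q_{lm}$, let $[0,1]^k=Q_0\supset Q_1\supset\dots\supset Q_l=Q$ be its
ancestors, with $Q_s\in\Q_{sm}$.

\begin{lemma}[oscillation along a branch]\label{lem:osc}
There is $C_1$, depending only on $d$ and $k$, such that for each $m\ge1$,
almost surely, for all large $l$ and all $Q\in\Q_{lm}$,
\[
 \sum_{s=0}^l\rho(w^{Q_s})\le C_1m(l+1).
\]
\end{lemma}

\begin{proof}
For $s<l$, let $v_s$ be $w^{Q_s}$ with the increments made during the sides of
$Q_{s+1}$ set to zero, and let $v_l:=w^{Q_l}$. The $v_s$ depend on disjoint
sets of increments, so they are independent. Each is a tuple of Brownian
motions run for time at most one, so $\E e^{\|v_s\|}\le\E e^{\|w\|}<\infty$.
Since $\|w^{Q_s}\|\le\|v_s\|+2^{-m}\|w^{Q_{s+1}}\|$ for $s<l$, we have
$\sum_s\|w^{Q_s}\|\le2\sum_s\|v_s\|$. By the exponential Markov inequality,
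the probability that $\sum_s\|v_s\|>Cm(l+1)$ for some $Q\in\Q_{lm}$ is at most
\[
 4^{klm}\bigl(\E e^{\|w\|}\bigr)^{l+1}e^{-Cm(l+1)}.
\]
This is at most $2^{-l}$ when $C$ is large in terms of $d$ and $k$.
\end{proof}

\begin{theorem}[simultaneous upper bound]\label{thm:upper}
Almost surely, $\dim_P(M\cap B^k)\le\Delta+\max_M\beta$ for every $C^1$ family
$M$.
\end{theorem}

\begin{proof}
Fix $k$, $D$, an integer $b\ge0$, a set $\K$ in the exhaustion of
$\{\beta\le b\}$, a rational $\tau>b$ and an integer $m\ge1$. Call
$E\subseteq X$ \emph{flat} if, for some $A\in\K$,
\[
 |A(x-x')|\le2^{-m}|x-x'|\qquad(x,x'\in E).
\]
Flatness is preserved by translations and dilations.

\emph{A majorant for all flat sets.}
Define $Z_0:=1$ and $Z_{l+1}:=\mathcal M_mZ_l$. By
Proposition~\ref{prop:max}, $\|Z_l\|_p\le(C2^{m(\Delta+\tau)})^l$ with $C$
independent of $m$. Hence, almost surely,
\begin{equation}\label{eq:Z}
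 Z_l(w)\le\bigl(2C2^{m(\Delta+\tau)}\bigr)^l\qquad\text{for all large }l.
\end{equation}
Put
\[
 \Sigma_l(w,E):=\sum_{\substack{Q\in\Q_{lm}\\w(Q)\cap E\ne\varnothing}}
 \ \prod_{s=0}^l\rho(w^{Q_s})^{-3n-4}.
\]
We claim that, for every $w$ and every flat $E$,
\begin{equation}\label{eq:Sigma}
 \Sigma_l(w,E)\le2^{(n+1)l}\rho(w)^{-n-1}Z_l(w).
\end{equation}
This is clear for $l=0$. For the inductive step we may assume that $E$
contains a point $x^*\in w([0,1]^k)$. Let $A$ witness flatness, and put
$y:=Ax^*$. If $Q\in\Q_m$ and $x\in w(Q)\cap E$, then
\[
 2^m|Aw(t_Q)-y|\le2^m|w(t_Q)-x|+|x-x^*|\le\|w^Q\|+2\|w\|.
\]
Consequently
\[
 \rho(w^Q)^{-n-1}\le(2\rho(w))^{n+1}\br{2^m(Aw(t_Q)-y)}^{-n-1}.
\]
Summing over such $Q$, and applying the inductive hypothesis to the flat sets
$2^m(E-w(t_Q))$, we obtain
\begin{align*}
 \Sigma_{l+1}(w,E)
 &\le\rho(w)^{-3n-4}\,2^{(n+1)l}\sum_Q\rho(w^Q)^{-n-1}Z_l(w^Q)\\
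 &\le2^{(n+1)(l+1)}\rho(w)^{-3n-4+(n+1)+(n+2)}Z_{l+1}(w).
\end{align*}
This proves \eqref{eq:Sigma}.

\emph{Removing the weights.}
By Lemma~\ref{lem:osc} and the inequality of arithmetic and geometric means,
almost surely, for all large $l$ and all $Q\in\Q_{lm}$,
\[
 \prod_{s=0}^l\rho(w^{Q_s})\le(C_1m)^{l+1},\qquad
 \operatorname{diam}w(Q)\le2C_1m(l+1)2^{-lm}.
\]
With \eqref{eq:Z} and \eqref{eq:Sigma}, this shows that for every flat $E$ the
set $E\cap w([0,1]^k)$ is covered by at most
\[
 (C_1m)^{(3n+4)(l+1)}\bigl(2^{n+2}C2^{m(\Delta+\tau)}\bigr)^l
\]
sets of that diameter. Therefore, almost surely, for all flat $E$,
\begin{equation}\label{eq:flat}
 \overline{\dim}_M\bigl(E\cap w([0,1]^k)\bigr)\le\Delta+\tau+C_2\frac{\log(2m)}m,
\end{equation}
where $C_2=C_2(\K,\tau)$ does not depend on $m$.

\emph{Localisation.}
Almost surely \eqref{eq:flat} holds for the piece $W^Q$ of every cell and for
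all the countably many choices made at the start. Let $M$ be a $C^1$ family
and put $b:=\max_M\beta$. Distinct points of $B$ are visited at distinct
times, so $M\cap B^k$ is covered by the countably many images $W(Q)$ of cells.
For $x\in M$, choose $A$ with kernel $T_xM$ and a set $\K\ni A$ in the
exhaustion. Given $\tau>b$, choose $m$ so that the last term in
\eqref{eq:flat} is at most $\tau-b$. Since $M$ is $C^1$, a sufficiently small
neighbourhood $E$ of $x$ in $M$ is flat for this $m$. Hence
$\dim_P(E\cap B^k)\le\Delta+2\tau-b$. Countably many such neighbourhoods cover
$M$. Let $\tau\downarrow b$.
\end{proof}

\subsection{Sharpness and the converse}\label{subsec:sharp}

\begin{proposition}[the upper bound is attained]\label{prop:sharp}
Almost surely, for every $C^1$ family $M$ with constant ranks, there are
$\lambda>0$ and $z\in X$ such that
\[
 \dim_H\bigl((\lambda M+z)\cap\Conf_k(\R^d)\cap B^k\bigr)=\Delta+\beta.
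\]
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:upper}, only the lower bound is needed. Let $I$ be maximal
under inclusion among the sets with $\Delta_I=-\beta$. If $I=[k]$, then
$\Delta+\beta=0$ and there is nothing to prove. Otherwise fix $x\in M$. By the
constant-rank theorem, the points of $M$ near $x$ that agree with $x$ on $I$
form a bounded $C^1$ family $M'$ in the remaining labels. Its ranks are
$r_{I\cup J}-r_I$ for $J\subseteq[k]\setminus I$. Its excesses
$\Delta_{I\cup J}-\Delta_I$ are thus positive for $J\ne\varnothing$, and its
full excess is $\Delta+\beta$. By Theorem~\ref{thm:lower}, some dilate
$\lambda M'$ occurs on a set of dimension at least $\Delta+\beta$. Take $z_i=0$
for $i\notin I$. For $i\in I$, choose $z_i$ so that the points
$\lambda x_i+z_i$ are distinct points of $B$ that occur in no member of
$\lambda M'$. This is possible because $B$ is unbounded.
\end{proof}

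\begin{remark}[Lipschitz curves]\label{rem:lipschitz}
For $d\ge3$, Theorem~B says that almost surely every $C^1$ curve meets $B$ in
dimension zero. This fails for Lipschitz graphs. Take $k=n=1$ and let $A$ be
the first coordinate, which is admissible. Let $G$ be as in \eqref{eq:fixed}
for $\K=\{A\}$, and fix $m\ge m_0$ with $(L+1)2^{-m}\le\eta/2$. Almost surely
some cell of level $0$ has its piece in $G$. Apply
Proposition~\ref{prop:rec}(iii) with $y=\pm\eta$. Every cell of level $\ell$
with piece in $G$ then has two such subcells of level $\ell+m$ whose images
are at least $\eta2^{-\ell}$ apart in the first coordinate. Iteration gives a
subset of $B$ of dimension at least $1/m$ on which
$|x-x'|\le(2L/\eta)|A(x-x')|$. This subset lies on the graph of a Lipschitz map
$\R\to\R^{d-1}$.
\end{remark}

For a fixed family, absence rests on the following result
\cite[Lem.~3.15]{KMY}: if $d\ge3$ and $P\subseteq\Conf_s(\R^d)$ is a fixed
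countable union of $C^1$ submanifolds of dimension at most $(d-2)s$, then
almost surely $(W(t_1),\dots,W(t_s))\notin P$ for all positive
$t_1,\dots,t_s$. With Theorem~A it gives a criterion for analytic families
that needs no assumption on the ranks.

\begin{corollary}[analytic families]\label{cor:analytic}
Let $d\ge3$ and let $M$ be a fixed scale-invariant real-analytic family, none
of whose members contains the origin. The probability that a member of $M$
occurs on the trace is one if $M^+\ne\varnothing$, and zero otherwise.
\end{corollary}

\begin{proof}
The first case is contained in Theorem~A. Let $M^+=\varnothing$, and consider
one of the countably many connected components of $M$. Each $r_I$ takes its
maximum on a dense open subset, so all the maxima are attained at one point.
Hence some nonempty $I$ has $r_I\le r:=(d-2)\,\#I$ on the whole component.

An analytic map of rank at most $r$ on a connected manifold has its image in
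countably many submanifolds of dimension at most $r$. Indeed, the
constant-rank theorem handles the points of maximal rank. The other points lie
locally in the zero set of a nonzero analytic function. That zero set is
covered by countably many analytic hypersurfaces, namely the regular zero sets
of the function and of its partial derivatives, and we induct on the
dimension. Now apply the quoted lemma to the image of $\pi_I$.
\end{proof}

\begin{remark}[the converse fails in class $C^1$]
Kaufman constructed a $C^1$ map of a three-dimensional cube onto a square with
rank at most one everywhere \cite{KaufmanMap}. Composing with a smooth
surjection onto the cube gives a $C^1$ surjection $u:\R^3\to[0,1]^2$ of rank at
most one. In $\R^4$, let $M$ consist of the four-tuples of distinct nonzero
points of the form
\[
 x_1=t\,(1,u(\omega),0),\qquad x_{1+i}=(t\omega_i,z_i)\quad(i=1,2,3),
\]
where $t>0$, $\omega\in\R^3$ and $z_i\in\R^3$. This is a scale-invariant $C^1$
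graph over the variables $(t,x_2,x_3,x_4)$. It has $r_{\{1\}}\le2=d-2$
everywhere, so $M^+=\varnothing$. However, the possible positions of $x_1$ fill
a cone with nonempty interior in a hyperplane. The path crosses this cone with
positive probability, hence almost surely by ergodicity of scaling. Also, the
first coordinate of $W$ is recurrent while $W$ is transient, so every level
set of that coordinate contains infinitely many points of $B$. Thus almost
surely a member of $M$ occurs.
\end{remark}

\section{Similar copies and other patterns}\label{sec:examples}

For an ordered set $F$ of $k\ge2$ points of affine dimension $e$, let $M_F$ be
the set of its ordered similar copies. This is a scale-invariant smooth family
of dimension $D_e$. A single label has rank $d$, and a set of at least two
labels whose points have affine dimension $e'$ has constant rank $D_{e'}$
\cite[Lem.~4.6]{KMY}. Indeed, $\pi_I$ maps $M_F$ equivariantly onto the
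corresponding orbit of the similarity group.

\begin{theorem}[all similar copies]\label{thm:similar}
Almost surely, for every such $F$,
\[
 \dim_H(M_F\cap B^k)=\dim_P(M_F\cap B^k)=\max\{0,D_e-(d-2)k\}.
\]
\end{theorem}

\begin{proof}
For $e'\ge1$ we have $D_{e'+1}-D_{e'}=d-e'-1\le d-2$. Adding a label to a set
of at least two labels therefore cannot increase its excess, and so
$\Delta_I\ge\Delta$ whenever $\#I\ge2$. Single labels have excess $2$. If
$\Delta>0$, then $M_F^+=M_F$ and Theorem~A applies. If $\Delta\le0$, then
$\beta=-\Delta$ and Theorem~B gives dimension zero.
\end{proof}

In $\R^3$ we have $D_1=6$ and $D_2=D_3=7$. Hence almost every trace contains a
similar copy of every set of at most five points and of every noncollinear
set of six points. Its five-term progressions form a set of dimension exactly
one. Both sizes are optimal, since a fixed set of six collinear points, or of
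seven points, almost surely has no similar copy \cite[Thm.~C]{KMY}.

\begin{corollary}[all homothetic copies]
Almost surely, for every set $F\subset\R^d$ of $k\ge2$ points, the set of
$(a,t)\in\R^d\times(0,\infty)$ with $a+tF\subseteq B$ has Hausdorff and packing
dimension $\max\{0,d+1-(d-2)k\}$.
\end{corollary}

\begin{proof}
One label has rank $d$ and two or more have rank $d+1$, so the preceding proof
applies.
\end{proof}

In particular, the trace in $\R^3$ contains a homothetic copy of every
triangle. The last example concerns an infinite-dimensional class of families.

\begin{corollary}[homogeneous maps]
Let $d=3$. Almost surely, for every $C^1$ map $g:\R^3\setminus\{0\}\to\R^3$
that is positively homogeneous of degree one, has rank at least two everywhere
and is not the identity,
\[
 \dim_H\{x\in B\setminus\{0\}:g(x)\in B,\ g(x)\ne x\}=1.
\]
\end{corollary}

\begin{proof}
The pairs $(x,g(x))$ with $g(x)\ne x$ form a scale-invariant $C^1$ family with
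$r_{\{1\}}=r_{\{1,2\}}=3$ and $r_{\{2\}}\ge2$. All excesses of nonempty label
sets are positive, and $\Delta=1$. Apply Theorem~A and project to the first
point, which is a locally bilipschitz operation.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} I.~Benjamini and G.~Kozma, \emph{Arithmetic progressions in the
trace of Brownian motion in space}, arXiv:1810.10077.

\bibitem{BFKRW} R.~Broderick, L.~Fishman, D.~Kleinbock, A.~Reich and B.~Weiss,
\emph{The set of badly approximable vectors is strongly $C^1$ incompressible},
Math. Proc. Cambridge Philos. Soc. \textbf{153} (2012), 319--339.

\bibitem{CCD} J.~T. Chayes, L.~Chayes and R.~Durrett, \emph{Connectivity
properties of Mandelbrot's percolation process}, Probab. Theory Related Fields
\textbf{77} (1988), 307--324.

\bibitem{Dayan} Y.~Dayan, \emph{Diophantine approximations on random fractals},
arXiv:1807.05023.

\bibitem{Edmonds} J.~Edmonds, \emph{Submodular functions, matroids, and certain
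polyhedra}, in Combinatorial Structures and their Applications, Gordon and
Breach, 1970, 69--87.

\bibitem{Falconer} K.~Falconer, \emph{Fractal Geometry: Mathematical
Foundations and Applications}, 2nd ed., Wiley, 2003.

\bibitem{FS} P.~J. Fitzsimmons and T.~S. Salisbury, \emph{Capacity and energy
for multiparameter Markov processes}, Ann. Inst. H. Poincar\'e Probab. Statist.
\textbf{25} (1989), 325--350.

\bibitem{GHR} D.~Geman, J.~Horowitz and J.~Rosen, \emph{A local time analysis
of intersections of Brownian paths in the plane}, Ann. Probab. \textbf{12}
(1984), 86--107.

\bibitem{Kaufman} R.~Kaufman, \emph{Une propri\'et\'e m\'etrique du mouvement
brownien}, C. R. Acad. Sci. Paris \textbf{268} (1969), 727--728.

\bibitem{KaufmanMap} R.~Kaufman, \emph{A singular map of a cube onto a square},
J. Differential Geom. \textbf{14} (1979), 593--594.

\bibitem{Keleti} T.~Keleti, \emph{Construction of one-dimensional subsets of
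the reals not containing similar copies of given patterns}, Anal. PDE
\textbf{1} (2008), 29--33.

\bibitem{KMY} P.~Kosenko, J.~M. Medina and A.~Yavicoli, \emph{Point
configurations in Brownian traces}, arXiv:2610.04000.

\bibitem{LP} I.~{\L}aba and M.~Pramanik, \emph{Arithmetic progressions in sets
of fractional dimension}, Geom. Funct. Anal. \textbf{19} (2009), 429--456.

\bibitem{MY} C.~G. Moreira and J.-C. Yoccoz, \emph{Stable intersections of
regular Cantor sets with large Hausdorff dimensions}, Ann. of Math. (2)
\textbf{154} (2001), 45--96.

\bibitem{SSmart} P.~Shmerkin and V.~Suomala, \emph{Spatially independent
martingales, intersections, and applications}, Mem. Amer. Math. Soc.
\textbf{251} (2018), no.~1195; arXiv:1409.6707.

\bibitem{SSpatterns} P.~Shmerkin and V.~Suomala, \emph{Patterns in random
fractals}, Amer. J. Math. \textbf{142} (2020), 683--749; arXiv:1703.09553.

\end{thebibliography}

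\end{document}
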